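\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Doubly integrable quaternionic K\"ahler manifolds and a characterization of the $c$-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nowhere-vanishing Killing field with nowhere-vanishing moment map on a quaternionic K\"ahler manifold determines a complex structure $J_1$ and an almost complex structure $\tilde J_1$ of the opposite orientation. Cort\'es, Saha and Thung gave a criterion for the integrability of $\tilde J_1$ and solved it in dimension four. We study it in all dimensions. On a complete manifold, we prove that $\tilde J_1$ is integrable exactly when the manifold is locally a one-loop deformed $c$-map space or belongs to one explicit family of bundles over hyper-K\"ahler manifolds. Locally, the solutions in the image of the HK/QK correspondence fall into three types. Two are given by a closed formula in terms of a (para-)quaternionic K\"ahler manifold of lower dimension. The third contains the $c$-map spaces, and we construct explicit further members of it in every dimension $4n\geq8$.

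\emph{Keywords: quaternionic K\"ahler manifolds, HK/QK correspondence, $c$-map, special K\"ahler manifolds, complex structure.}

\emph{MSC classification: 53C26.}
\end{abstract}

\tableofcontents

\section{Introduction}

The supergravity $c$-map and its one-loop deformation are a principal source of explicit complete quaternionic K\"ahler manifolds \cite{ACDM2015,CDS2017}. The construction has two steps. The rigid $c$-map turns a conical affine special K\"ahler manifold into a pseudo-hyper-K\"ahler manifold $(N,g,I_1,I_2,I_3)$ with a rotating Killing field $Z$. The HK/QK correspondence \cite{Hay2008,ACM2013} then turns $(N,Z)$ into a quaternionic K\"ahler manifold $\bar N$ with a Killing field $X$. It is natural to ask how the resulting pairs $(\bar N,X)$ can be recognized from their own geometry.

Whenever $X$ and its quaternionic moment map have no zeros, the normalized moment map is a complex structure $J_1$. Reversing it on the plane $\la X,J_1X\ra$ gives an almost complex structure $\tilde J_1$. The main theorem of Cort\'es, Saha and Thung \cite{CST} says that, in the image of the HK/QK correspondence, $\tilde J_1$ is integrable if and only if
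\begin{equation}\label{eq:crit}
\nabla_ZZ=\psi I_1Z
\end{equation}
for some function $\psi$ on $N$. They call such manifolds \emph{doubly integrable}, observe that the deformed $c$-map spaces are examples with $\psi\equiv-1$, and determine all local solutions in dimension four. Our first result describes the solutions in all higher dimensions.

\begin{mainthm}\label{thm:local}
Let $\bar N$ be a doubly integrable HK/QK manifold of dimension $4n\geq8$ with definite metric and connected dual $(N,Z)$. Exactly one of the following holds.
\begin{enumerate}[\upshape(I)]
\item $\psi\equiv-\frac12$, and $N$ is locally the Swann bundle of a quaternionic K\"ahler manifold $M^{4n-4}$.
\item $\psi\equiv-1$, and both $\ker\nabla Z$ and its orthogonal complement are integrable, with affine special K\"ahler leaves of dimension $2n$. Moreover, $(N,Z)$ is locally given by the rigid $c$-map if and only if the leaves of $\ker\nabla Z$ are flat.
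\item $\psi$ is not constant, and $N$ is locally given by \eqref{eq:model} in terms of a quaternionic or para-quaternionic K\"ahler manifold $M^{4n-4}$ with an almost K\"ahler structure commuting with the (para-)quaternionic structure.
\end{enumerate}
In {\upshape(I)} and {\upshape(III)} the scalar curvature of $M$ is non-zero, and every such $M$ satisfying the signature condition of Remark~\ref{rem:sign} occurs.
\end{mainthm}

For complete metrics we obtain a converse to the observation that $c$-map spaces are doubly integrable. Here we do not assume that the manifold comes from the HK/QK correspondence, nor that $X$ generates a proper action.

\begin{mainthm}\label{thm:complete}
Let $\bar N$ be a complete connected quaternionic K\"ahler manifold of dimension $4n\geq4$ and non-zero scalar curvature. Let $X$ be a Killing field such that neither $X$ nor its moment map has a zero. Then $\tilde J_1$ is integrable if and only if, after rescaling the metric and $X$ by constants, one of the following holds.
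\begin{enumerate}[\upshape a)]
\item $(\bar N,X)$ is locally isomorphic to a one-loop deformed $c$-map space with parameter $c\geq0$ and its canonical Killing field.
\item The metric is locally
\begin{equation}\label{eq:nil}
\frac{\d f^2+\eta_1^2+\eta_2^2+\eta_3^2}{f^2}+\frac{g_M}{f},\qquad f>0,
\end{equation}
where $\eta$ is a connection on a principal $\R^3$-bundle over a hyper-K\"ahler manifold $(M^{4n-4},g_M)$, the forms $\d\eta_k$ are the K\"ahler forms of $M$, and $X$ is the generator dual to $\eta_1$.
\end{enumerate}
In case b) the pair $(\bar N,X)$ is not in the image of the HK/QK correspondence. In particular, every complete doubly integrable HK/QK manifold is locally a deformed $c$-map space.
\end{mainthm}

One might expect the flatness condition in Theorem~\ref{thm:local}\,(II) to be automatic, so that $\psi\equiv-1$ would characterize the $c$-map locally. This is false.

\begin{mainthm}\label{thm:new}
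Let $n\geq2$. Every definite affine special K\"ahler manifold $L$ of real dimension $2n-2$ locally determines explicit doubly integrable HK/QK manifolds of dimension $4n$ with $\psi\equiv-1$, with definite metric and either sign of the scalar curvature. If $L$ is not flat, then $(\bar N,X)$ is not locally isomorphic to a deformed $c$-map space with its canonical Killing field.
\end{mainthm}

We do not parametrize all local solutions of type (II), and we do not treat completions on which $X$ acquires zeros. Theorem~\ref{thm:new} is a statement about pairs $(\bar N,X)$, not about the metrics alone.

The metrics \eqref{eq:nil} are known; see \cite{Fow2021,Cor2022} and the references there. Equation \eqref{eq:crit} says that $I_1Z$ is a geodesic holomorphic gradient, a notion studied on K\"ahler manifolds by Derdzinski and Piccione \cite{DP2017}. Our starting point is the standard Riccati equation for such a field, which we combine with the quaternionic structure. Formula \eqref{eq:model} is patterned on the Eguchi--Hanson and Calabi metrics (cf.~\cite{DS1997}). The last step in the proof of Theorem~\ref{thm:complete} adapts Lu's proof \cite{Lu1999} that complete special K\"ahler manifolds are flat.

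Section~\ref{sec:prelim} fixes conventions. The three types are separated in Section~\ref{sec:types} and analyzed in Sections~\ref{sec:IandIII} and~\ref{sec:II}, which proves Theorem~\ref{thm:local}. Sections~\ref{sec:complete} and~\ref{sec:new} contain the proofs of Theorems~\ref{thm:complete} and~\ref{thm:new}.

\section{The HK/QK correspondence and special K\"ahler geometry}\label{sec:prelim}

All constructions in this section are local. In dimension four, quaternionic K\"ahler means Einstein and half conformally flat. We scale quaternionic K\"ahler metrics $\bar g$ so that the reduced scalar curvature is $-1$; a Riemannian metric of positive scalar curvature then becomes negative definite. We use repeatedly Hitchin's lemma \cite[Lem.~6.8]{Hit1987}: an almost hyper-Hermitian structure with closed fundamental forms is hyper-K\"ahler.

\subsection{The correspondence}

Let $(N,g,I_k)$ be a connected pseudo-hyper-K\"ahler manifold of dimension $4n$, with K\"ahler forms $\omega_k=g(I_k-,-)$. Let $Z$ be a Killing field with $L_ZI_1=0$, $L_ZI_2=I_3$ and $Q:=g(Z,Z)$ nowhere zero. Put
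\[
\alpha_0=g(Z,-),\qquad\alpha_k=\iota_Z\omega_k,\qquad\mc E=(\Hq Z)^\perp,\qquad I_\h=I_1+2\nabla Z.
\]
The endomorphism $I_\h$ is skew and commutes with every $I_k$, and $\omega_\h:=g(I_\h-,-)=\omega_1+\d\alpha_0$ \cite[Prop.~2.4]{CST}. Choose $f_Z$ with $\d f_Z=-\alpha_1$, and assume that $f_Z$ and $f_\h=f_Z+Q$ have no zeros.

Let $P\to N$ be a principal bundle with one-dimensional fibre, generator $X_P$ and connection $\eta$ of curvature $\omega_\h$. The manifold $\bar N$ is the quotient of $P$ by the lift $Z_P$ of $Z$ with $\eta(Z_P)=f_\h$, and $X$ is the image of $X_P$. Transferring invariant tensors from $N$ to $\bar N$ through $\ker\eta$ is called twisting. The twist $\bar g$ of
\begin{equation}\label{eq:gH}
g_\h=\frac1{f_Z}\,g|_{\mc E}+\frac{f_\h}{f_Z^2}\,g|_{\Hq Z}
\end{equation}
is quaternionic K\"ahler \cite{ACDM2015,MS2015}. We assume that $\bar g$ is definite, so that \emph{$g$ is definite on $\mc E$}. Reversing the signs of $g$, $f_Z$, $f_\h$ and $X$ preserves $\bar g$, so we may and do assume that $Q>0$.

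\begin{thm}[{\cite[Thm.~3.1]{CST}}]\label{thm:CST}
The structure $\tilde J_1$ is integrable if and only if \eqref{eq:crit} holds.
\end{thm}

The proof in \cite{CST} also shows, for any $(\bar N,X)$ on which $\tilde J_1$ is defined, that integrability is equivalent to $\d(\bar g(X,X))$ vanishing on $(J_1X)^\perp$.

\subsection{The inverse construction}\label{ssec:inverse}

We recall the inverse of the correspondence \cite{Hay2008}, \cite[\S\S1--2]{ACDM2015} in the form we need. Let $(\bar N,\bar g,\mc Q)$ be quaternionic K\"ahler and let $X$ be a Killing field without zeros. Write its moment map as $(\nabla X)^{\mc Q}=\frac1{2f}J_1$, and put
\[
\kappa=f^2\bar g(X,X).
\]
Let $P$ be the circle bundle of standard bases $(J_1,J_2,J_3)$ of $\mc Q$ beginning with $J_1$. Its connection forms $\theta_k$ satisfy $\nabla J_k=\theta_mJ_l-\theta_lJ_m$ and $\d\theta_k+\theta_l\wedge\theta_m=\bar\omega_k$ for cyclic $(k,l,m)$, where $\bar\omega_k=\bar g(J_k-,-)$. Put $\bar\alpha_0=\bar g(X,-)$ and $\bar\alpha_k=\iota_X\bar\omega_k$. The moment map equation $\nabla(J_1/f)=-\sum\bar\alpha_k\otimes J_k$ reads
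\begin{equation}\label{eq:moment}
\d f=f^2\bar\alpha_1,\qquad\theta_2=f\bar\alpha_3,\qquad\theta_3=-f\bar\alpha_2.
\end{equation}
Substituting these into the structure equations gives, on $\ker(\theta_1-f\bar\alpha_0)\subset TP$,
\begin{equation}\label{eq:inverse}
\d(f\theta_k)=g(J_k-,-),\qquad g:=f\,\bar g|_{(\Hq X)^\perp}+f(1-\kappa)\,\bar g|_{\Hq X}.
\end{equation}
The natural lift $X_P$ of $X$ preserves the forms $f\theta_k$, which take the values $1,0,0$ on it. Hence the forms $\d(f\theta_k)$ descend to $N=P/X_P$. Where $\kappa\neq1$, the field $X_P$ is transversal to $\ker(\theta_1-f\bar\alpha_0)$, so they define a pseudo-hyper-K\"ahler structure. The rotation of $(J_2,J_3)$ induces $Z$, and $\eta=f_\h(\theta_1-f\bar\alpha_0)$ with $f_\h=f/(1-\kappa)$. The two constructions are mutually inverse, which gives the following.

\begin{lem}\label{lem:inverse}
The pair $(\bar N,X)$ arises from the HK/QK correspondence near a point if and only if $\kappa\neq1$ there. The dual $(N,Z)$ is then locally unique, and $f_Z=f$, $Q/f_\h=\kappa$.\qed
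\end{lem}

\subsection{Special K\"ahler manifolds and the \texorpdfstring{$c$}{c}-map}\label{ssec:SK}

An affine special K\"ahler manifold is a pseudo-K\"ahler manifold $(M,g_M,J)$ with a flat, torsion-free, symplectic connection $D$ such that $DJ$ is symmetric. The tensor $C=D-\nabla^{g_M}$ is totally symmetric and trace-free, and the curvature of $g_M$ is $R(v,w)=-[C_v,C_w]$ (see \cite{Fre1999}). Hence the scalar curvature is $u=|C|^2$. If $g_M$ is positive definite, then a local computation of Lu \cite{Lu1999} gives
\begin{equation}\label{eq:Lu}
\operatorname{Ric}\geq0,\qquad\Delta u\geq\lambda u^2,
\end{equation}
where $\lambda>0$ depends only on the dimension.

We call $M$ conical if it has a vector field $\xi$ with $D\xi=\nabla^{g_M}\xi=\mathrm{id}$ and $g_M(\xi,\xi)>0$. The rigid $c$-map equips $N=T^*M$ with the metric $g_M\oplus g_M^{-1}$, in the splitting defined by $D$. Here $\omega_2$ is the canonical symplectic form, $I_1=J$ on horizontal vectors, and $Z$ is the horizontal lift of $-J\xi$. Suppose that $g_M$ is negative definite on $\la\xi,J\xi\ra^\perp$. Then the HK/QK correspondence with $f_Z=c-\frac12g_M(\xi,\xi)$, on the domain $f_Z<0<f_\h$, gives the one-loop deformed $c$-map metric. Its parameter is $c$, up to a positive normalizing factor \cite{ACDM2015}.

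\section{The three types}\label{sec:types}

In Sections~\ref{sec:types}--\ref{sec:II} we assume that $(N,Z)$ satisfies \eqref{eq:crit}. Put
\[
\xi=I_1Z,\qquad B=I_1I_\h,\qquad S=\nabla\xi=\tfrac12(1+B),\qquad m=-(1+2\psi).
\]
The endomorphism $B$ is symmetric, commutes with $I_1$, and anticommutes with $I_2$ and $I_3$. Equation \eqref{eq:crit} says that $BZ=mZ$. Thus $B=m$ on $\mc D=\la Z,\xi\ra$, $B=-m$ on $\la I_2Z,I_3Z\ra$, and $B$ preserves $\mc E$.

\begin{prop}\label{prop:types}
For all $n\geq1$ we have
\begin{equation}\label{eq:key}
B^2|_{\mc E}=m,\qquad\d Q=(1+m)\alpha_1,\qquad Q\,\d m=2m(m-1)\alpha_1.
\end{equation}
Either $m\equiv0$ (type I), or $m\equiv1$ (type II), or $m$ is non-constant and omits the values $0$ and $1$ (type III). There are a function $\tau$ with $\d\tau=\alpha_1$ and constants $c,k$ such that $f_Z=c-\tau$ and
\[
Q=2\tau\quad\text{in type II},\qquad Q=\tau+\frac k\tau,\quad m=-\frac k{\tau^2}\quad\text{in types I and III}.
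\]
If $n\geq2$, then $k=-a^2$ for some $a\geq0$, and $B=0$ in type I.
\end{prop}

\begin{proof}
Let $\mu=\frac12(1+m)$, so that $S\xi=\mu\xi$. Since $Q=g(\xi,\xi)$, we have $\d Q=2\mu\alpha_1$. As $\alpha_1$ is closed, it follows that $\d\mu\wedge\alpha_1=0$.

Because $Z$ is Killing, $\nabla_YS=I_1R(Y,Z)$. Differentiating $S\xi=\mu\xi$ along $Y\in\mc D^\perp$ therefore gives
\[
R(Y,Z)Z=S(S-\mu)Y.
\]
By the Bianchi identity and the $I_1$-invariance of $R$,
\[
R(\xi,Z)Y=R(Y,Z)I_1Z+R(I_1Y,Z)Z=2I_1S(S-\mu)Y.
\]
Hence $\nabla_\xi S=2S(\mu-S)$ on $\mc D^\perp$, that is,
\begin{equation}\label{eq:riccati}
\nabla_\xi B=(m-B^2)+(m-1)B\qquad\text{on }\mc D^\perp.
\end{equation}
The subspace $\mc E\subset\mc D^\perp$ is invariant under $I_2$. Both $\nabla_\xi B$ and $B$ anticommute with $I_2$, whereas $m-B^2$ commutes with it. So $B^2=m$ on $\mc E$. Next, $\nabla_\xi(I_2Z)=\mu I_2Z$, so $(\nabla_\xi B)I_2Z=-\xi(m)I_2Z$. Applying \eqref{eq:riccati} to $I_2Z$ gives $\xi(m)=2m(m-1)$. This proves \eqref{eq:key}.

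Uniqueness for ordinary differential equations, applied along curves in $N$, yields the three cases. In type II take $\tau=Q/2$. Otherwise take $\tau=Q/(1-m)$; then \eqref{eq:key} gives $\d\tau=\alpha_1$ and $\d(m\tau^2)=0$. Finally, if $n\geq2$, then $B|_{\mc E}$ is symmetric for a definite metric on a non-zero space. So $m\geq0$, and $m=0$ forces $B=0$.
\end{proof}

\section{Types I and III}\label{sec:IandIII}

Let $n\geq2$, and let $(M^{4n-4},h,\mc Q_M)$ be pseudo-quaternionic K\"ahler ($\delta=1$) or para-quaternionic K\"ahler ($\delta=-1$), with non-zero scalar curvature. Let $\Sigma\to M$ be the bundle of bases of $\mc Q_M$ with
\begin{equation}\label{eq:alg}
J_1^2=-1,\qquad J_2^2=-\delta,\qquad J_3=J_1J_2=-J_2J_1,
\end{equation}
and put $F_k=h(J_k-,-)$. After multiplying $h$ by a non-zero constant, the connection forms on $\Sigma$ satisfy
\begin{equation}\label{eq:konishi}
\d\sigma_1=\delta\,\sigma_2\wedge\sigma_3+F_1,\qquad\d\sigma_2=\sigma_3\wedge\sigma_1+F_2,\qquad\d\sigma_3=\sigma_1\wedge\sigma_2+F_3.
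\end{equation}
Conversely, let $\sigma_k$ be pointwise independent one-forms on a manifold $\Sigma^{4n-1}$, and define $F_k$ by \eqref{eq:konishi}. Suppose that the $F_k$ have a common kernel complementary to $\ker\sigma$, and that on $\ker\sigma$ they equal $h(J_k-,-)$ for a metric $h$ and skew endomorphisms satisfying \eqref{eq:alg}. Then the forms $\d(t\sigma_k)$ make $\R_{>0}\times\Sigma$ a hyper-K\"ahler or hypersymplectic cone, by Hitchin's lemma. So $\Sigma$ is (split) three-Sasakian and locally arises from some $M$ as above \cite{Swa1991,DJS2005}.

Fix $a\geq0$. If $a>0$, let $J$ be an $h$-skew almost complex structure on $M$ which commutes with $\mc Q_M$ and for which $\Phi=h(aJ-,-)$ is closed. If $a=0$, put $aJ=0$ and $\Phi=0$, and require $\delta=1$. Let $\tau$ range over $(a,\infty)$ if $\delta=1$ and over $(-a,0)$ if $\delta=-1$. Put
\[
Q=\tau-a^2/\tau,\qquad s=|\tau^2-a^2|^{1/2},\qquad T=\tau-aJ_1J.
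\]

\begin{thm}\label{thm:IandIII}
On the product of this interval with $\Sigma$, the tensors
\begin{equation}\label{eq:model}
\begin{gathered}
g=\frac{\d\tau^2}{Q}+Q\sigma_1^2+|\tau|(\sigma_2^2+\sigma_3^2)+h(T-,-),\\
\omega_1=\d(\tau\sigma_1)+\Phi,\qquad\omega_2=\d(s\sigma_2),\qquad\omega_3=\d(s\sigma_3)
\end{gathered}
\end{equation}
define a pseudo-hyper-K\"ahler structure. The vertical field $Z$ on $\Sigma$ with $\sigma(Z)=(-1,0,0)$ is a rotating Killing field satisfying \eqref{eq:crit}, of type I if $a=0$ and of type III if $a>0$. Every $(N,Z)$ of type I or III and dimension $4n\geq8$ is locally of this form.
\end{thm}

\begin{proof}
In both directions we use the substitution
\begin{equation}\label{eq:subst}
\alpha_0=-Q\sigma_1,\qquad\alpha_1=\d\tau,\qquad\alpha_2=s\sigma_3,\qquad\alpha_3=-s\sigma_2.
\end{equation}
Since $\d s/s=\d\tau/Q$ and $s^2=\delta\tau Q$, the equations \eqref{eq:konishi} are equivalent to
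\begin{equation}\label{eq:three}
\begin{aligned}
\d(\tau\sigma_1)&=Q^{-1}(\alpha_0\wedge\alpha_1+\alpha_2\wedge\alpha_3)+\tau F_1,\\
\d(s\sigma_2)&=Q^{-1}(\alpha_0\wedge\alpha_2+\alpha_3\wedge\alpha_1)+sF_2,\\
\d(s\sigma_3)&=Q^{-1}(\alpha_0\wedge\alpha_3+\alpha_1\wedge\alpha_2)+sF_3.
\end{aligned}
\end{equation}
The first terms on the right are the standard hyper-Hermitian triple of the metric $Q^{-1}\sum\alpha_\mu^2$.

Start from the data on $M$. The endomorphism $T$ is $h$-symmetric, commutes with $J_1$ and satisfies $TJ_2T=(\tau^2-a^2)J_2$. Hence $I_1=J_1$, $I_2=sT^{-1}J_2$ and $I_3=I_1I_2$ are hyper-Hermitian for $h(T-,-)$, with fundamental forms $\tau F_1+\Phi$, $sF_2$ and $sF_3$. By \eqref{eq:three} and Hitchin's lemma, \eqref{eq:model} is pseudo-hyper-K\"ahler. From \eqref{eq:konishi} we get $L_Z\sigma_1=0$, $L_Z\sigma_2=\sigma_3$ and $L_Z\sigma_3=-\sigma_2$, so $Z$ is a rotating Killing field. Since $\iota_Z\omega_1=\d\tau$ and $g(Z,Z)=Q$ is a function of $\tau$, equation \eqref{eq:crit} holds, with $m=a^2/\tau^2$.

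Conversely, let $N$ be of type I or III, with $\tau$ and $a$ as in Proposition~\ref{prop:types}. As $Q>0$, either $\tau>a$ or $-a<\tau<0$; this determines $\delta$. Define $\sigma_k$ by \eqref{eq:subst} and $F_k$ by \eqref{eq:konishi}, and let $\varpi_k$ be the $\mc E$-component of $\omega_k$. Since $Z$ is rotating, $\d\alpha_2=\omega_3$ and $\d\alpha_3=-\omega_2$. So \eqref{eq:three} gives $F_2=\varpi_2/s$ and $F_3=\varpi_3/s$. Using $\d\alpha_0=-\omega_1((1+B)-,-)$, $\d Q=(1+m)\alpha_1$ and $(1-m)/Q^2=\delta/s^2$, we also find
\[
F_1=Q^{-1}\varpi_1((1+B)-,-).
\]
On $\mc E$ put $T=\tau(1-B)$. By \eqref{eq:key}, its inverse is $Q^{-1}(1+B)$. Define
\[
h=g(T^{-1}-,-),\qquad J_1=I_1,\qquad J_2=s^{-1}TI_2,\qquad J_3=J_1J_2,\qquad aJ=\tau I_\h|_{\mc E}.
\]
Then \eqref{eq:alg} holds, $F_k=h(J_k-,-)$ and $T=\tau-aJ_1J$. If $a>0$, then $J$ is $h$-skew, squares to $-1$ and commutes with all $J_k$. The closed form $\Phi:=\omega_1-\d(\tau\sigma_1)$ equals $\varpi_1-\tau F_1=h(aJ-,-)$.

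The forms $\sigma_k$, $\d\sigma_k$ and $\Phi$ are annihilated by $\xi$, so they are pulled back from a level set $\Sigma$ of $\tau$. The same holds for $h$, $J_k$ and $aJ$, which these forms determine. Thus $\Sigma$ locally fibres over a manifold $M$ as above. The form $\Phi$ is closed and horizontal, so it descends to $M$, and so does $J$.
\end{proof}

\begin{rem}\label{rem:sign}
The metric \eqref{eq:model} is definite on $\mc E$ precisely when $h$ is definite (for $\delta=1$) or $h(J_1J-,-)$ is definite (for $\delta=-1$). A suitable constant $c$ then makes \eqref{eq:gH} definite near any given point. For $a=0$, formula \eqref{eq:model} is Swann's cone over $\Sigma$.
\end{rem}

\begin{rem}
Every undeformed $c$-map space can serve as $M$ in type III. Indeed, for type II and $c=0$ we have $g_\h=f_\h^{-1}(g|_{\Hq Z}-g|_{\mc E})$ and $I_\h^2=-1$. Let $J$ be the twist of the structure equal to $I_\h$ on $\Hq Z$ and to $-I_\h$ on $\mc E$. It commutes with $\mc Q$, and its fundamental form is the twist of $\beta=\omega_\h/f_\h$. The exterior derivative of that twist is the twist of $\d\beta-f_\h^{-1}\omega_\h\wedge\iota_Z\beta$ \cite[Lem.~2.2]{CST}, which vanishes because $\iota_Z\omega_\h=-\d f_\h$.
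\end{rem}

\section{Type II and the rigid \texorpdfstring{$c$}{c}-map}\label{sec:II}

In type II we have $B^2=1$, so $S$ is an orthogonal projection. Put
\[
\mc H=\operatorname{im}S\supset\mc D,\qquad\mc V=\ker S=\ker\nabla Z\supset\la I_2Z,I_3Z\ra,\qquad\mc V'=\mc V\cap\mc E.
\]
The distributions $\mc H$ and $\mc V$ are preserved by $I_1$ and interchanged by $I_2$. The $\mc H$-component of $\omega_1$ is $\omega_{\mc H}=-\frac12\d\alpha_0$. It is closed, and hence so is the $\mc V$-component $\omega_{\mc V}$. Their kernels $\mc V$ and $\mc H$ are therefore integrable, and both are Lagrangian for $\omega_2$.

Let $\mc L$ be either of these distributions. As for any Lagrangian foliation \cite{Wei1971}, the leaves of $\mc L$ carry a flat torsion-free connection $D$, given by
\begin{equation}\label{eq:weinstein}
\omega_2(D_vw,Y)=v\big(\omega_2(w,Y)\big)-\omega_2(w,[v,Y]),\qquad v,w\in\Gamma(\mc L),\quad Y\in\Gamma(\mc L^\perp).
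\end{equation}

\begin{lem}\label{lem:leaves}
With this connection, the leaves of $\mc H$ and $\mc V$ are affine special K\"ahler. Their cubic tensors $C^{\mc H}$ and $C^{\mc V}$ vanish whenever an argument lies in $\Hq Z$. The leaves of $\mc H$ are conical with respect to $\xi$. The distribution $\mc V'$ is integrable, and its leaves are definite affine special K\"ahler manifolds with cubic tensor $C^{\mc V}|_{\mc V'}$. Finally, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item the leaves of $\mc V$ are flat;
\item $C^{\mc V}=0$;
\item $g|_{\mc H}$ descends to the local leaf space of $\mc V$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\omega_2$ identifies $\mc L$ with the dual of $\mc L^\perp$, and $D$ with the dual of the Bott connection. Under this identification $g|_{\mc L}$ is dual to $g|_{\mc L^\perp}$, and $\omega_{\mc L}$ is dual to $\omega_{\mc L^\perp}$ up to sign. The form $\omega_{\mc L^\perp}$ is closed with kernel $\mc L$, hence Bott-parallel. So $D$ is symplectic. The same duality shows that (ii) and (iii) are equivalent.

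Let $C$ be the difference between $D$ and the Levi-Civita connection of the leaf. It is symmetric, since both connections are torsion-free. By \eqref{eq:weinstein},
\begin{equation}\label{eq:C}
\omega_2(C_vw,Y)=\omega_2(w,\nabla_Yv).
\end{equation}
As $\omega_2(I_1-,-)=\omega_2(-,I_1-)$, this gives $C_{I_1v}w=C_vI_1w$. Hence $(D_vI_1)w=C_vI_1w-I_1C_vw$ is symmetric in $v$ and $w$, and the leaves are special K\"ahler.

The fields $Z$ and $\xi$ are parallel along $\mc V$, and the derivatives of $I_2Z$ and $I_3Z$ along $\mc H$ lie in $\mc V$. So \eqref{eq:C} shows that $C$ annihilates these fields. In particular, $D\xi=\nabla\xi=\mathrm{id}$ on the leaves of $\mc H$. On the leaves of $\mc V$, the fields $I_2Z$ and $I_3Z$ are parallel for both connections. So is their orthogonal and symplectic complement $\mc V'$, which proves the claims about $\mc V'$. Since $C^{\mc V}$ is a tensor on the definite space $\mc V'$, the equivalence of (i) and (ii) follows from Section~\ref{ssec:SK}.
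\end{proof}

\begin{thm}\label{thm:cmap}
A pair $(N,Z)$ of type II is locally obtained from a conical affine special K\"ahler manifold by the rigid $c$-map if and only if the leaves of $\mc V$ are flat.
\end{thm}

\begin{proof}
For the rigid $c$-map, the leaves of $\mc V$ are the cotangent fibres, which are flat.

Conversely, suppose that the leaves are flat, and let $M$ be a small piece of a leaf of $\mc H$. By \cite{Wei1971}, we may identify $(N,\omega_2)$ near $M$ with a neighbourhood of the zero section of $T^*M$, so that the leaves of $\mc V$ lie in the fibres. By Lemma~\ref{lem:leaves}, $g|_{\mc H}$ is the pullback of $g_M$. The forms $\omega_{\mc H}$, $\alpha_0$ and $\alpha_1$ are also basic, so $I_1|_{\mc H}$, $Z$ and $\xi$ project to $M$. It remains to show that $\mc H$ is the horizontal distribution of the special connection of $M$.

Take affine coordinates $x^a$ for that connection, and fibre coordinates $y_a$ with $\omega_2=\sum\d x^a\wedge\d y_a$. Then $\mc H$ is spanned by fields
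\[
Y_b=\frac{\partial}{\partial x^b}+\sum_a\Gamma_{ab}(x,y)\frac{\partial}{\partial y_a},\qquad\Gamma_{ab}(x,0)=0.
\]
By \eqref{eq:weinstein}, $D_{Y_b}Y_a=\sum_c(\partial\Gamma_{ab}/\partial y_c)Y_c$. The cubic tensor of the leaf of $\mc H$ through $(x,y)$ is therefore
\[
C^c_{ab}(x,y)=\frac{\partial\Gamma_{ab}}{\partial y_c}(x,y)-\gamma^c_{ab}(x),
\]
where $\gamma$ denotes the Christoffel symbols of $g_M$.

Fix $x$, and regard $C$ as a function of $y$ with values in $S^3T_x^*M$, using $g_M$ to move indices. The derivative $\partial C^c_{ab}/\partial y_d$ is symmetric in $c$ and $d$. Since $C$ is totally symmetric and trace-free, so are its first and second $y$-derivatives. In particular $\Delta_yC=0$, where $\Delta_y$ is the Laplacian of the constant metric $g_M^{-1}$ on the fibre. The function $|C|^2$ is the scalar curvature of $g_M$ at $x$, so it does not depend on $y$. Hence
\[
0=\Delta_y|C|^2=2|\partial_yC|^2.
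\]
The totally symmetric tensor $\partial_yC$ annihilates $Z$ and $\xi$, and $g_M$ is definite on their orthogonal complement. Thus $\partial_yC=0$.

It follows that $\partial\Gamma_{ab}/\partial y_c$ is independent of $y$. It vanishes at $y=0$, because the $x^a$ are affine on $M$. Therefore $\Gamma=0$, as required.
\end{proof}

Proposition~\ref{prop:types}, Theorem~\ref{thm:IandIII}, Lemma~\ref{lem:leaves} and Theorem~\ref{thm:cmap} together prove Theorem~\ref{thm:local}.

\section{Complete manifolds}\label{sec:complete}

We now work on $\bar N$, with the notation of Section~\ref{ssec:inverse}. We begin with the case not covered by Lemma~\ref{lem:inverse}.

\begin{prop}\label{prop:null}
If $\kappa\equiv1$, then $(\bar g,X)$ is locally as in Theorem~\ref{thm:complete}\,b).
\end{prop}

\begin{proof}
Here $\bar g$ is positive definite and $|X|^2=f^{-2}$. We may assume that $f>0$. Write $\nabla X=\frac1{2f}J_1+A$, where $A$ commutes with $\mc Q$. By \eqref{eq:moment},
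\[
\nabla_XX=-\tfrac12\operatorname{grad}|X|^2=f^{-1}J_1X.
\]
Thus $AX=\frac1{2f}J_1X$, and $|A|_{\Hq X}|^2=f^{-2}$. Equation \eqref{eq:moment} also gives $\operatorname{div}(J_1X)=-2(n+1)/f$, whence $\frac12\Delta|X|^2=(2n+3)f^{-2}$. On the other hand, Bochner's formula reads
\[
\tfrac12\Delta|X|^2=|\nabla X|^2-\operatorname{Ric}(X,X)=nf^{-2}+|A|^2+(n+2)f^{-2}.
\]
So $|A|^2=f^{-2}$, and $A$ vanishes on $(\Hq X)^\perp$.

Let $\bar\varpi_k$ be the $(\Hq X)^\perp$-component of $\bar\omega_k$. We have shown that $\d\bar\alpha_0=2f\bar\alpha_0\wedge\bar\alpha_1+f^{-1}\bar\varpi_1$. Consequently
\[
\d(f\bar\alpha_0)=f^2\bar\alpha_0\wedge\bar\alpha_1+\bar\varpi_1=\bar\omega_1-\theta_2\wedge\theta_3=\d\theta_1.
\]
We can therefore choose $J_2,J_3$ locally so that $\theta_1=f\bar\alpha_0$. Then \eqref{eq:inverse} shows that the forms $\eta_k=f\theta_k$ satisfy $\d\eta_k=f\bar\varpi_k$. These closed forms have kernel $\Hq X$, so they descend to a hyper-K\"ahler structure on its local leaf space $M$, with $g_M=f\bar g|_{(\Hq X)^\perp}$. Both $\eta_k$ and $\d\eta_k$ are annihilated by $\operatorname{grad}f$, so the $\eta_k$ are pulled back from a level set of $f$. Finally, $\eta(X)=(1,0,0)$ and $\bar g|_{\Hq X}=f^2\sum\bar\alpha_\mu^2=f^{-2}(\d f^2+\sum\eta_k^2)$.
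\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
In case a), $\tilde J_1$ is integrable by \cite[Thm.~3.2]{CST}. In case b), computing $\d(\eta_1/f^2)$ shows that $(\nabla X)^{\mc Q}=\frac1{2f}J_1$. Hence $\kappa\equiv1$. The criterion following Theorem~\ref{thm:CST} then gives integrability, and Lemma~\ref{lem:inverse} shows that the pair has no dual.

Conversely, suppose that $\tilde J_1$ is integrable. By Proposition~\ref{prop:null}, we may assume that $\kappa\neq1$ on some small connected open set $U$. There $(\bar N,X)$ has a dual satisfying \eqref{eq:crit}, and we choose the sign of $X$ so that $Q>0$. Take $c$ from Proposition~\ref{prop:types} and define $\tau=c-f$ on all of $\bar N$. On $U$ we have $\kappa=Q/f_\h$, that is,
\begin{equation}\label{eq:kappa}
\kappa=\frac{2\tau}{\tau+c}\quad\text{in type II},\qquad\kappa=\frac{\tau^2+k}{c\tau+k},\quad(c,k)\neq(0,0),\quad\text{otherwise}.
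\end{equation}
The metric is Einstein, so $\bar g$, $X$ and $f$ are real analytic. Writing the rational function in lowest terms and clearing denominators, we see that \eqref{eq:kappa} holds throughout $\bar N$.

\emph{Step 1: the type is II, and $c\geq0$.} By \eqref{eq:moment}, $\bar g(\d\tau,\d\tau)=(\tau-c)^2\kappa$, and this is nowhere zero. The unit gradient field of $\tau$ is complete. Along its integral curve through a point of $U$, the function $\tau$ runs through an open interval that contains neither $c$ nor a zero of $\kappa$. The arc length
\[
\int\frac{\d\tau}{|\tau-c|\sqrt{|\kappa(\tau)|}}
\]
must diverge at both ends of this interval.

All zeros of the rational functions \eqref{eq:kappa} are simple, so the integral converges at every finite point other than $c$. In types I and III, $|\kappa|$ grows at least linearly, so the integral also converges at $\pm\infty$. Both ends would then equal $c$, which is impossible.

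Thus the type is II, and the interval is $(c,\infty)$ or $(-\infty,c)$. It contains a positive number, since $\tau=Q/2$ on $U$, and it does not contain $0$. Hence $c\geq0$ and the interval is $(c,\infty)$. As $f$ has no zeros, $\tau>c$ on all of $\bar N$, and so $\kappa>1$ everywhere. In particular, $\bar g$ is positive definite. By Lemma~\ref{lem:inverse}, every point has a local dual, with $Q=f\kappa/(1-\kappa)=2\tau$. This dual is of type II and has $f_Z<0<f_\h$. Its metric is negative definite on $\mc E$.

\emph{Step 2: the leaves of $\mc V$ are flat.} This is clear for $n=1$, so let $n\geq2$. The local duals are canonical, so the twists of $\mc V'$ define a distribution $\bar{\mc V}'$ on $\bar N$. The distribution $\R X\oplus\bar{\mc V}'$ is integrable: the preimages in $P$ of the leaves of $\mc V'$ project to integral manifolds. Let $\Lambda$ be one of its leaves. As a leaf of a foliation of a complete manifold, $\Lambda$ is complete.

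The functions $f$ and $|X|$ are constant on $\Lambda$. Locally, $\Lambda$ fibres over a leaf of $\mc V'$, with metric
\[
|X|^2\eta^2+f^{-1}g|_{\mc V'},\qquad\d\eta=\omega_\h|_{\mc V'}=\omega_1|_{\mc V'}.
\]
This is a Riemannian submersion with geodesic fibres. Its base is a positive definite special K\"ahler manifold, and its curvature form is a constant multiple of the K\"ahler form. By \eqref{eq:Lu} and O'Neill's formulas, the Ricci curvature of $\Lambda$ is bounded below. The scalar curvatures of the local bases define a function $u\geq0$ on $\Lambda$. Since the fibres are geodesics, \eqref{eq:Lu} gives $\Delta u\geq\lambda u^2$ on $\Lambda$.

On a complete manifold with Ricci curvature bounded below, a non-negative function satisfying this inequality vanishes, by the generalized maximum principle \cite{CY1975}. Hence $u=0$, and so $C^{\mc V}=0$.

By Lemma~\ref{lem:leaves} and Theorem~\ref{thm:cmap}, each local dual is given by the rigid $c$-map. Step 1 provides the signature and the Hamiltonian required in Section~\ref{ssec:SK}, with $c\geq0$. This is case a).
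\end{proof}

\section{Examples of type II beyond the \texorpdfstring{$c$}{c}-map}\label{sec:new}

We use the twistor description of hyper-K\"ahler structures \cite{HKLR1987} in the following elementary form.

\begin{lem}\label{lem:twistor}
On a $4n$-manifold, let $\omega_1$ be a real symplectic form and let $\Omega=\omega_2+i\omega_3$ be closed with $\Omega^n\wedge\bar\Omega^n\neq0$. Suppose that $\omega(\zeta)=\zeta\Omega-2\omega_1-\zeta^{-1}\bar\Omega$ has rank at most $2n$ for all $\zeta\in\C^*$. Then the $\omega_k$ are the K\"ahler forms of a pseudo-hyper-K\"ahler structure, and $\ker\Omega=T^{0,1}$ with respect to $I_1$.
\end{lem}

\begin{proof}
Expanding $\omega(\zeta)^{n+1}=0$ gives $\Omega^{n+1}=0$ and $\Omega^n\wedge\omega_1=0$. So $T^{0,1}=\ker\Omega$ defines an almost complex structure $I_1$ for which $\omega_1$ has type $(1,1)$. Define $g$, $I_2$ and $I_3$ by $\omega_k=g(I_k-,-)$. As $\Omega$ has type $(2,0)$, we have $I_3=I_1I_2=-I_2I_1$. A vector $v+v'\in T^{1,0}\oplus T^{0,1}$ lies in the kernel of $\omega(\zeta)$ exactly when $v'=i\zeta I_2v$ and $I_2^2v=-v$. The rank condition thus forces $I_2^2=-1$, and Hitchin's lemma applies.
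\end{proof}

Let $\la-,-\ra$ be a symplectic form on $\R^{2n-2}$, extended complex bilinearly. For vector-valued one-forms we write $\la\beta\wedge\beta'\ra=\sum\la b_j,b_l\ra\,\beta^j\wedge\beta'^l$, where $(b_j)$ is a basis; this pairing is symmetric. Let $L\subset\C^{2n-2}$ be a complex Lagrangian submanifold, with position vector $p$, on which $-\frac12\la\d p\wedge\d\bar p\ra$ is the K\"ahler form of a definite metric $g_L$ of sign $\epsilon$. Such an $L$ is affine special K\"ahler. Every definite affine special K\"ahler manifold arises locally in this way \cite{ACD2002}, and reversing $\la-,-\ra$ reverses $\epsilon$.

On $\C^*\times\C\times\R^{2n-2}\times L$, with coordinates $(z,w,q,p)$, put
\[
\vartheta=\tfrac12\la q,\d q\ra,\qquad\varrho=\la q,\d p\ra,
\]
and define the closed forms
\begin{equation}\label{eq:new}
\begin{aligned}
\Omega&=\d\big(z(i\,\d w+w\vartheta+\varrho)\big),\\
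\omega_1&=\tfrac i2(\d z\wedge\d\bar z+\d w\wedge\d\bar w)+\tfrac12\d\big((|z|^2-|w|^2)\vartheta-\bar w\varrho-w\bar\varrho\big)-\tfrac12\la\d p\wedge\d\bar p\ra.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:examples}
On a neighbourhood $N$ of $\{q=0\}$, the forms \eqref{eq:new} define a pseudo-hyper-K\"ahler structure. The field $Z=-i(z\partial_z-\bar z\partial_{\bar z})$ is a rotating Killing field of type II with $Q=|z|^2$, and $g$ is definite of sign $\epsilon$ on $\mc E$. The leaves of $\mc V$ are the level sets of $(z,q)$. Those with $q=0$ are isometric to $(\C\times L,|\d w|^2+g_L)$.
\end{thm}

\begin{proof}
Put $x=\bar w+\zeta z$ and $y=w-\zeta^{-1}\bar z$. Comparing powers of $\zeta$, we see that
\[
\omega(\zeta)=i\,\d x\wedge\d y+\d(xy\,\vartheta+x\varrho+y\bar\varrho)+\la\d p\wedge\d\bar p\ra.
\]
At a point where $xy\neq0$, restrict $\omega(\zeta)$ to the hyperplane $\d x/x=\d y/y=:\gamma$ of the complexified tangent space. The restriction is
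\[
xy\,\d\vartheta+x\,\d\varrho+y\,\d\bar\varrho+\la\d p\wedge\d\bar p\ra+\gamma\wedge(2xy\,\vartheta+x\varrho+y\bar\varrho).
\]
We have $\d\vartheta=\frac12\la\d q\wedge\d q\ra$ and $\d\varrho=\la\d q\wedge\d p\ra$, and $\la\d p\wedge\d p\ra=0$ because $L$ is Lagrangian. So the restriction equals
\[
\tfrac12xy\,\la\beta\wedge\beta\ra,\qquad\beta=\d q+\gamma q+y^{-1}\d p+x^{-1}\d\bar p,
\]
which has rank at most $2n-2$. Therefore $\omega(\zeta)$ has rank at most $2n$ where $xy\neq0$, and everywhere by continuity.

At a point with $q=0$, choose a basis $(e_j)$ of $T_pL$ with $\la e_j,\bar e_l\ra=-i\epsilon\delta_{jl}$. Write
\[
\d p=\sum\phi_je_j,\qquad\d q=\sum(\bar\chi_je_j+\chi_j\bar e_j),\qquad\phi_j'=\phi_j+w\bar\chi_j.
\]
Then $\d\vartheta=i\epsilon\sum\chi_j\wedge\bar\chi_j$ and $\d\varrho=i\epsilon\sum\chi_j\wedge\phi_j$, so at this point
\begin{align*}
\Omega&=i\,\d z\wedge\d w+i\epsilon\sum z\chi_j\wedge\phi_j',\\
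\omega_1&=\tfrac i2(\d z\wedge\d\bar z+\d w\wedge\d\bar w)+\tfrac{i\epsilon}2\sum\big(|z|^2\chi_j\wedge\bar\chi_j+\phi_j'\wedge\bar\phi_j'\big).
\end{align*}
Hence Lemma~\ref{lem:twistor} applies near $\{q=0\}$, and along this set
\begin{equation}\label{eq:q0}
g=|\d z|^2+|\d w|^2+\epsilon\sum\big(|z\chi_j|^2+|\phi_j'|^2\big).
\end{equation}

Clearly $L_Z\omega_1=0$ and $L_Z\Omega=-i\Omega$, so $Z$ is a rotating Killing field. Since $\partial_{\bar z}\in\ker\Omega$, we have $\xi=I_1Z=z\partial_z+\bar z\partial_{\bar z}$. The part of $\omega_1$ that involves $z$ is $\d\gamma_0$, where
\[
\gamma_0=\tfrac i4(z\,\d\bar z-\bar z\,\d z)+\tfrac12|z|^2\vartheta.
\]
Thus $\alpha_1=-\d(\gamma_0(Z))=\frac12\d|z|^2$ and $Q=\alpha_1(\xi)=|z|^2$. It follows that $\nabla_ZZ=-\frac12\operatorname{grad}Q=-I_1Z$. As $Q>0$, formula \eqref{eq:q0} shows that $g$ is definite of sign $\epsilon$ on $\mc E$.

Finally, $\omega_{\mc H}=\frac12L_\xi\omega_1=\d\gamma_0$ involves only $z$ and $q$. By counting dimensions, its kernel $\mc V$ is the tangent distribution of the level sets of $(z,q)$. The last claim now follows from \eqref{eq:q0}.
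\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Apply the HK/QK correspondence to the manifolds of Theorem~\ref{thm:examples}, with $f_Z=c-\frac12|z|^2$ and $f_\h=c+\frac12|z|^2$. If $\epsilon=-1$, then \eqref{eq:gH} is positive definite on $|z|^2>2|c|$, which gives negative scalar curvature. If $\epsilon=1$ and $c<0$, it is negative definite on $|z|^2<2|c|$, which gives a Riemannian metric of positive scalar curvature. All of these manifolds are doubly integrable by Theorem~\ref{thm:CST}.

If $L$ is not flat, then $\mc V$ has non-flat leaves, so $(N,Z)$ is not locally given by the rigid $c$-map. By the uniqueness in Lemma~\ref{lem:inverse}, $(\bar N,X)$ is not locally a deformed $c$-map space with its canonical Killing field. For an explicit example, take $L$ to be the graph of the differential of $\frac i2\sum_jt_j^2+t_1^3$ near $0\in\C^{n-1}$.
\end{proof}

\end{document}
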